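\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}

\begin{document}

\title{Elementary counterexamples to Hedetniemi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geqslant 4$, we describe finite simple graphs $G$ and $H$ with $\chi(G\times H)\leqslant n+2<2n-1\leqslant\min\{\chi(G),\chi(H)\}$, and we verify these bounds using nothing beyond the pigeonhole principle.
\end{abstract}

\maketitle

Let $G$ and $H$ be finite simple graphs. Their \textit{tensor product} $G\times H$ is the graph on $V(G)\times V(H)$ in which $(g,h)$ is joined to $(g',h')$ exactly when $g$ is joined to $g'$ in $G$ and $h$ is joined to $h'$ in $H$. Both projections send edges to edges, and hence
\begin{equation*}
\chi(G\times H)\leqslant\min\{\chi(G),\chi(H)\}.\tag{H}
\end{equation*}

Hedetniemi~\cite{Hed} conjectured in 1966 that (H) is never strict. El-Zahar and Sauer~\cite{EZS} confirmed this for $3$-colorable products, but Shitov~\cite{Shi} found counterexamples by combining a counting argument in exponential graphs with Erd\H{o}s's graphs of large girth and large fractional chromatic number~\cite{Erd}. Zhu~\cite{Zhu} removed the counting argument, although his proof still needs a graph of odd girth $7$ and fractional chromatic number greater than $3$. Tardif~\cite{Tar13} and Wrochna~\cite{Wro} used graphs with wide colorings instead, taking their chromatic numbers from a topological lower bound. The number of colors on the product came down to $5$ in~\cite{Wro} and to the optimal $4$ in~\cite{Tar4}; see also the survey~\cite{Sur}. Recently, Raanes~\cite{Raa} showed by equivariant topology that both factors of a $4$-colorable product can have arbitrarily large chromatic number. The numerical bounds below are therefore known, and the purpose of this note is a simpler proof. It involves no exponential graphs, fractional colorings, probability or topology, and it relies on no outside result. We prove that, \textit{for every $n\geqslant 4$, there are finite simple graphs $G$ and $H$ such that}
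\begin{equation*}
\chi(G\times H)\leqslant n+2<2n-1\leqslant\min\{\chi(G),\chi(H)\}.\tag{$*$}
\end{equation*}

Several ingredients are borrowed. The factor $G$ is the shift graph of Erd\H{o}s and Hajnal~\cite{EH}, and Claim~\ref{cl1} is classical, as is its proof; the same argument appears in the work of Poljak and R\"odl~\cite{PR} on products. The factor $H$ imitates the join of two topological spaces and is a two-ended relative of the generalized Mycielski construction~\cite{Sti,Cones}. Looking for a repeated color, as in Claim~\ref{cl2}, is the usual way to handle a product with a complete graph~\cite{BEL}. Claim~\ref{cl3} exploits the fact that shift graphs have path decompositions with bipartite bags, see~\cite{Sey,HRWY}, and the idea of reserving a few colors for an easily colored part of one factor is already in~\cite{Shi,Wro}.

\bigskip

We fix $n\geqslant4$ and write $m=4^{n-1}+1$ and $T=3m+1$. The vertices of the \textit{shift graph} $G$ are the pairs $(i,j)$ with $i<j$ and $i,j\in\{3,6,\ldots,3m\}$, and its edges join $(i,j)$ to $(j,k)$ for all $i<j<k$.

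\begin{claim}\label{cl1}
$\chi(G)\geqslant 2n-1$.
\end{claim}

\begin{proof}
Given a proper coloring of $G$, let $S_i$ be the set of colors of the vertices with first coordinate $i$. If $i<j$, then the color of $(i,j)$ lies in $S_i$ but not in $S_j$. So $S_3,S_6,\ldots,S_{3m}$ are $m>2^{2n-2}$ different sets, and there are more than $2n-2$ colors.
\end{proof}

To build $H$, we take all triples $(t,a,b)$ with $t\in\{0,\ldots,T\}$ and $a,b\in\{1,\ldots,n\}$, and we join $(t,a,b)$ to $(t',a',b')$ when
$$|t-t'|\leqslant1,\qquad a\neq a',\qquad b\neq b'.$$
Then we forget $b$ at the level $t=0$ and forget $a$ at the level $t=T$. That is, for each $a$ we merge $(0,a,1),\ldots,(0,a,n)$ into one vertex, and for each $b$ we merge $(T,1,b),\ldots,(T,n,b)$ into one vertex. Two vertices of the resulting graph $H$ are adjacent if they are represented by adjacent triples. No adjacent triples were merged, so $H$ is simple.

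\begin{claim}\label{cl2}
$\chi(H)\geqslant 2n-1$.
\end{claim}

\begin{proof}
Given a proper coloring of $H$, call the \textit{row} $R(t,a)=\{(t,a,1),\ldots,(t,a,n)\}$ \textit{rainbow} if its triples have $n$ different colors. A row at level $0$ is a single vertex of $H$, so it is not rainbow. A row at level $T$ is an $n$-clique of $H$, so it is rainbow. We choose a rainbow row $R(s,r)$ with $s$ as small as possible; then $s\geqslant1$.

For each $a\neq r$, the row $R(s-1,a)$ contains two triples of the same color $\gamma_a$. Any triple $(t,a',b)$ with $t\in\{s-1,s\}$ and $a'\neq a$ is adjacent to one of these two, since $b$ cannot equal both of their last coordinates, and so its color is not $\gamma_a$. Hence the $n-1$ colors $\gamma_a$ differ from each other and from the $n$ colors of $R(s,r)$.
\end{proof}

\bigskip

It remains to color the product. We use the color $a$ when $t$ lies to the left of the interval $[i,j]$, the color $b$ when it lies to the right, and two spare colors in between.

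\begin{claim}\label{cl3}
$\chi(G\times H)\leqslant n+2$.
\end{claim}

\begin{proof}
We give the vertex $((i,j),(t,a,b))$ the color
$$\begin{cases}
a&\text{if } t<i,\\
n+1&\text{if } i\leqslant t\leqslant i+1,\\
n+2&\text{if } i+2\leqslant t\leqslant j,\\
b&\text{if } t>j.
\end{cases}$$
This equals $a$ for $t=0$ and $b$ for $t=T$, so it is well defined on $G\times H$. The ends of any edge can be written as $x=((i,j),(t,a,b))$ and $y=((j,k),(t',a',b'))$ with $|t-t'|\leqslant1$, $a\neq a'$ and $b\neq b'$. There are three cases.

\smallskip

\noindent (1) If $t'<j$, then $t\leqslant j$. So $y$ gets $a'$, while $x$ gets $a$, $n+1$ or $n+2$.

\noindent (2) If $t'\in\{j,j+1\}$, then $t\geqslant j-1\geqslant i+2$. So $y$ gets $n+1$, while $x$ gets $n+2$ or $b$.

\noindent (3) If $t'\geqslant j+2$, then $t>j$. So $y$ gets $n+2$ or $b'$, while $x$ gets $b$.

\smallskip

\noindent In each case, the colors of $x$ and $y$ are different.
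\end{proof}

Since $n+2<2n-1$ for $n\geqslant4$, Claims~\ref{cl1}--\ref{cl3} prove~$(*)$, and so Hedetniemi's conjecture is false. More precisely, for every $c\geqslant6$, the choice $n=c-2$ gives two graphs that are not $c$-colorable but have a $c$-colorable product. Adding a disjoint copy of $K_c$ to each factor makes the chromatic number of the product exactly $c$.

\begin{thebibliography}{99}

\bibitem{BEL} S. A. Burr, P. Erd\H{o}s, L. Lov\'asz, On graphs of Ramsey type, \textit{Ars Combin.} 1 (1976), 167--190.

\bibitem{EZS} M. El-Zahar, N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \textit{Combinatorica} 5 (1985), 121--126.

\bibitem{Erd} P. Erd\H{o}s, Graph theory and probability, \textit{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{EH} P. Erd\H{o}s, A. Hajnal, On chromatic number of infinite graphs, in: \textit{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 83--98.

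\bibitem{Hed} S. T. Hedetniemi, \textit{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{HRWY} T. Huynh, B. Reed, D. R. Wood, L. Yepremyan, Notes on tree- and path-chromatic number, arXiv:2002.05363 (2020).

\bibitem{PR} S. Poljak, V. R\"odl, On the arc-chromatic number of a digraph, \textit{J. Combin. Theory Ser. B} 31 (1981), 190--198.

\bibitem{Raa} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818 (2026).

\bibitem{Sey} P. Seymour, Tree-chromatic number, \textit{J. Combin. Theory Ser. B} 116 (2016), 229--237.

\bibitem{Shi} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \textit{Ann. of Math. (2)} 190 (2019), 663--667.

\bibitem{Sti} M. Stiebitz, \textit{Beitr\"age zur Theorie der f\"arbungskritischen Graphen}, Habilitation thesis, TH Ilmenau, 1985.

\bibitem{Cones} C. Tardif, Fractional chromatic numbers of cones over graphs, \textit{J. Graph Theory} 38 (2001), 87--94.

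\bibitem{Tar13} C. Tardif, The chromatic number of the product of 14-chromatic graphs can be 13, \textit{Combinatorica} 42 (2022), 301--308.

\bibitem{Tar4} C. Tardif, The chromatic number of the product of 5-chromatic graphs can be 4, \textit{Combinatorica} 43 (2023), 1067--1073.

\bibitem{Wro} M. Wrochna, Smaller counterexamples to Hedetniemi's conjecture, arXiv:2012.13558 (2020).

\bibitem{Zhu} X. Zhu, Relatively small counterexamples to Hedetniemi's conjecture, \textit{J. Combin. Theory Ser. B} 146 (2021), 141--150.

\bibitem{Sur} X. Zhu, A survey on Hedetniemi's conjecture, arXiv:2502.16078 (2025).

\end{thebibliography}

\end{document}
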